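\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Qc}{{\mathcal Q}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\DR}{{\rm DR}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\MHM}{{\rm MHM}}
\newcommand{\MHW}{{\rm MHW}}
\newcommand{\nin}{\par\noindent}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
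\newcommand{\sk}{\par\smallskip}

\begin{document}
\title{A microlocal criterion for mixed Hodge modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We remove the induction from the definition of mixed Hodge modules. A weakly mixed Hodge module on an analytic space or a complete variety is a mixed Hodge module if and only if its vanishing cycles satisfy two conditions of Steenbrink--Zucker type at one point for each irreducible component of its characteristic variety. No component other than the zero section can be left out. On a non-complete variety one adds admissibility in codimension one at infinity.
\end{abstract}
\maketitle
\centerline{\bf Introduction}
\bs\nin
Let $X$ be a reduced complex analytic space or a complex algebraic variety, and fix a coefficient field $A\subset\R$. We write $\MHW(X)$ for the category of weakly mixed Hodge modules. An object $\M$ consists of a filtered regular holonomic $\D$-module $(M,F)$, an $A$-structure $K$, and a finite filtration $W$ such that $\Gr^W_k\M$ is a polarizable Hodge module of weight $k$ for every $k$.
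\sk
The full subcategory $\MHM(X)$ of mixed Hodge modules was defined by Saito [Sa2] by requiring specializability (see (1.2)) along all functions, for $\M$ and for everything obtained from it by iterating the vanishing cycle functors and some others. For algebraic $X$, he showed in [Sa3, Th.~1] that it suffices to find locally one function $g$, with $g^{-1}(0)$ nowhere dense in the support, such that
\ms\nin
(C1)\, $\M$ is an admissible variation of mixed Hodge structure outside $g^{-1}(0)$,
\sk\nin
(C2)\, $\M$ is specializable along $g$, and $\varphi_{g,1}\M$ is a mixed Hodge module.
\ms\nin
This is still recursive. One has to form iterated vanishing cycles, up to $\dim\supp\M$ times, and check admissibility and specializability anew at each stage, cf.\ [Sa3, 4.11(iii)]. The later accounts [Sa4], [Sch] are recursive as well. We show that no iteration is needed, and that it is enough to look at one point for each component of the characteristic variety $\Ch(M)$.
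\sk
Call an irreducible closed subvariety $Z\subset X$ {\it characteristic} for $\M$ if its conormal variety $\Lambda_Z$ is a component of $\Ch(M)$. (For singular $X$, use local embeddings into manifolds.) These subvarieties form a locally finite family. A {\it test function} for a subvariety $Z$ at a smooth point $z\in Z$ is a function $g$ on $X$ near $z$, vanishing on $Z$, such that $\varphi_gK$ is near $z$ a shifted local system on $Z$. Test functions exist at general points of $Z$, see (2.2). With $V$ the Kashiwara--Malgrange filtration on the direct image $\Mt$ of $M$ by the graph of $g$, set
$$\mu_g(\M):=\bigoplus_{-1\le\al<0}\{u\in\Gr_V^{\al}\Mt\mid\I_Zu=0\}.$$
This is a vector bundle on $Z$, with a filtration $F$ induced from $\Mt$. Consider the conditions
\ms\nin
(M1)\, $F_p\,\mu_g(W_k\M)\to F_p\,\mu_g(\Gr^W_k\M)$ is surjective on the stalks at $z$ for all $p,k$.
\sk\nin
(M2)\, On the finite-dimensional vector space $(\varphi_gK)_z$, the logarithm $N$ of the unipotent part of the monodromy has a monodromy filtration relative to $\varphi_gW$.
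\bs\nin
{\bf Theorem 1.} {\it Let $X$ be an analytic space or a complete algebraic variety. For $\M\in\MHW(X)$, the following are equivalent.
\sk\nin
{\rm (a)} $\M$ is a mixed Hodge module.
\sk\nin
{\rm (b)} $\M$ is specializable along every locally defined function.
\sk\nin
{\rm (c)} Every characteristic subvariety has a point near which its ideal is generated by functions along which $\M$ is specializable.
\sk\nin
{\rm (d)} For every characteristic subvariety, {\rm (M1-2)} hold for one test function at one point.
\sk\nin
In this case {\rm (M1-2)} hold for all test functions.}
\bs
For analytic $X$, let $B(\M)$ be the closed set of points having no neighborhood on which $\M$ is a mixed Hodge module. Theorem~1 will be deduced from the next result. Its first part shows that no admissibility along $g^{-1}(0)$ has to be assumed in (C1). It also gives the analytic version of the definition suggested in [Sa3, 4.11(ii)].
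\bs\nin
{\bf Theorem 2.} {\it Let $X$ be an analytic space, and $\M\in\MHW(X)$.
\sk\nin
{\rm (i)} If $\M$ is specializable along $g$ and $B(\M)\subset g^{-1}(0)$, then $\psi_g\M$ is a mixed Hodge module, and $B(\M)=B(\varphi_{g,1}\M)$.
\sk\nin
{\rm (ii)} The set $B(\M)$ is always a union of characteristic subvarieties.}
\bs\nin
{\bf Theorem 3.} {\it Let $X$ be any algebraic variety, and $\M\in\MHW(X)$. For each characteristic subvariety $Z$, choose a compactification $\overline Z$ and an algebraic test function $g$ at some point. Then $\M\in\MHM(X)$ if and only if, for each $Z$, we have {\rm (M1-2)} and
\sk\nin
{\rm (M3)}\, The generic variation $\varphi_{g,1}\M$ on $Z$ is admissible near all points of $\overline Z\setminus Z$ outside a subvariety of codimension $\ge2$ in $\overline Z$.}
\bs
For the zero section, (M1-2) are vacuous. Every other component has to be tested:
\bs\nin
{\bf Theorem 4.} {\it Let $\Pc$ be a pure Hodge module with strict support on a smooth connected affine variety $X$, with characteristic subvarieties $Z_1,\dots,Z_r$. Let $g_j$ be a function vanishing on $Z_j$ whose differential at a general point of $Z_j$ lies in no $\Lambda_{Z_l}$ with $l\ne j$. For each $i$ with $Z_i\ne X$, there is $\M\in\MHW(X)$ with the same characteristic variety as $\Pc$, such that {\rm (M1-2)} hold for $g_j$ at the general points of $Z_j$ for all $j\ne i$, but $B(\M^{\rm an})=Z_i$.}
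\bs
None of (M1), (M2), (M3) can be dropped either, see (4.8). In the normal crossing case, the conditions of [Sa3, 3.1] ask for the compatibility of $r+2$ filtrations, and for relative monodromy filtrations of all partial sums of the $N_i$. By (c), the coordinates can be treated one at a time:
\ms\nin
{\bf Corollary 1.} {\it A weakly mixed Hodge module on a polydisk, which is constructible for the stratification defined by $x_1\cdots x_r=0$, is a mixed Hodge module if and only if it is specializable along each of $x_1,\dots,x_r$.}
\ms
We use Saito's stability theorems, and do not reprove them. The idea of combining Beilinson's maximal extension [Be] with stability under subquotients comes from [Sa3], where it is used to pass from $\varphi_{g,1}\M$ to $\M$. (Beilinson's functors are also basic in [Mo].) Here we pass in both directions. There are two further ingredients. In Section~2 we show that specializability is a condition on the vanishing cycles alone. In Section~3 we prove Kashiwara's theorem on admissibility in codimension one with no assumption on the singularities of the space or of the boundary.
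\bs\bs
\centerline{\bf 1. Preliminaries}
\bs\nin
{\bf 1.1.~Conventions.} We use left $\D$-modules, and $\psi_g,\varphi_g$ are shifted so as to preserve perversity. A {\it variation} is a graded-polarizable variation of mixed $A$-Hodge structure. Local monodromies are assumed quasi-unipotent, also at infinity in the algebraic case.
\sk
If $X$ is closed in a manifold, the objects of $\MHW(X)$ are the objects on the manifold with $\I_XF_p\subset F_{p-1}$. They are specializable along all functions in $\I_X$ by (S2) below. So we may and do assume $X$ smooth in local arguments. Variations on a closed submanifold $Z$ are identified with the objects such that $K$ is a shifted local system on $Z$ and $\I_ZF_p\subset F_{p-1}$. On a manifold we take $\MHW(X)$ as in [Sa1, 5.1.14]. Thus we do not assume beforehand, as in [Sa3, (1.2.1)], that the ideal of the support annihilates $\Gr^FM$.
\ms\nin
{\bf 1.2.~Specializability.} For a function $g$, let $\Mt$ be the direct image of $M$ by the graph embedding into $X\times\C$, and $t$ the coordinate of $\C$. We index $V$ so that $t\dd_t-\al$ is nilpotent on $\Gr_V^\al$. The object $\M$ is {\it specializable along} $g$ if
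\ms\nin
(W1)\, the filtrations $F,W,V$ on $\Mt$ are compatible,
\sk\nin
(W2)\, $N$ has relative monodromy filtrations on $(\psi_gK,\psi_gW)$ and $(\varphi_{g,1}K,\varphi_{g,1}W)$.
\ms\nin
Condition (W1) says that the maps $F_pV^\al\Mt\to F_pV^\al(\Mt/W_k)$ are surjective. By lifting one weight at a time, this is equivalent to the surjectivity of
$$F_pV^\al W_k\Mt\to F_pV^\al\Gr^W_k\Mt\quad\hbox{for all }p,\al,k.\leqno(1.2.1)$$
For $P=\Gr^W_k\Mt$ we have by [Sa1, 3.2.1-2]
$$t\,F_pV^\al P=F_pV^{\al+1}P,\qquad F_pV^\al P=V^\al P\cap j_*j^{-1}F_pP\qquad(\al>-1),\leqno(1.2.2)$$
$$\dd_t\,F_p\Gr_V^\al P=F_{p+1}\Gr_V^{\al-1}P\qquad(\al<0),\leqno(1.2.3)$$
where $j$ is the inclusion of $\{t\ne0\}$. Moreover $F$ is a good filtration on each $\D_X$-module $\Gr_V^\al P$.
\ms\nin
{\bf 1.3.~Admissible variations.} Let $H$ be a variation on the punctured disk $\Delta^*$ with unipotent monodromy. Extend $F$ to the canonical extensions of $H$ and of the $\Gr^W_kH$ by intersecting with $j_*F$. Then $H$ is {\it admissible} [SZ] if
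\ms\nin
(A1)\, $F^pW_k\to F^p\Gr^W_k$ is surjective on the canonical extensions for all $p,k$,
\sk\nin
(A2)\, $N$ has a monodromy filtration relative to $W$.
\ms\nin
(By the nilpotent orbit theorem, (A1) is the usual freeness condition on $\Gr_F\Gr^W$.) A variation on a smooth dense Zariski-open subset $Z^\circ$ of an analytic space $Z$ is {\it admissible on} $Z$ if its pull-back by any $\gamma:\Delta\to Z$ with $\gamma(\Delta^*)\subset Z^\circ$ is admissible after a ramified covering [Ka]. Pure variations are admissible, and admissibility is preserved by sums, tensor products, duals and subquotients, see [SZ, Appendix], [Ka].
\ms\nin
{\bf 1.4.~Results of Saito.} We need the following. Here $j$ is the inclusion of $\{g\ne0\}$.
\ms\nin
(S1)\, The category $\MHW(X)$ is abelian, its morphisms are strict, and $\M\mapsto K$ is exact and faithful. Pure objects are semisimple. See [Sa1, 5.1.14, 5.2.13].
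\ms\nin
(S2)\, The objects specializable along $g$ are stable under sums and subquotients, and $\psi_g,\varphi_{g,1}$ are exact functors from them to $\MHW(X)$ [Sa2, 2.3--2.5]. An object supported in $g^{-1}(0)$ is specializable along $g$ if and only if $gF_p\subset F_{p-1}$, and then $\varphi_{g,1}\M=\M$, see [Sa1, 3.2.6].
\ms\nin
(S3)\, For $\M$ specializable along $g$, there are morphisms $j_!j^{-1}\M\to\M\to j_*j^{-1}\M$ of objects specializable along $g$, lifting those of perverse sheaves. If $\J$ is specializable along $g$ and its perverse sheaf has the form $j_!K'$ (resp.\ $j_*K'$), then every morphism $j^{-1}\J\to j^{-1}\M$ (resp.\ $j^{-1}\M\to j^{-1}\J$) extends uniquely over $X$. See [Sa2, 2.8, 2.11].
\ms\nin
(S4)\, Let $X\subset\C^n$ be open, and let $\pi:X\to S$ be finite on $\supp\M$. Then $\pi_*\M\in\MHW(S)$. It is specializable along $t$ if $\M$ is so along $t\circ\pi$, and is a mixed Hodge module if $\M$ is. This is [Sa2, 2.14-15] for the projection $S\times{\mathbf P}^n\to S$.
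\ms\nin
(S5)\, Being a mixed Hodge module is a local condition on an object of $\MHW(X)$. Mixed Hodge modules are specializable along all functions, and are stable under sums, subquotients in $\MHW(X)$, $\psi_g$, $\varphi_{g,1}$, $j_!j^{-1}$ and $j_*j^{-1}$. For $\Nc\in\MHM(X)$, the canonical morphism factors in $\MHM(X)$ as
$$j_!j^{-1}\Nc\hookrightarrow\Xi\twoheadrightarrow j_*j^{-1}\Nc,$$
where the maximal extension $\Xi$ is supported in the closure of $\supp j^{-1}\Nc$. See [Sa2, 2.17, 2.23].
\ms\nin
(S6)\, For a morphism $\gamma$ of analytic spaces, the perverse cohomology functors $\Hc^k\gamma^*$ lift to mixed Hodge modules, compatibly with the pull-back of variations. They take weights $\le w$ to weights $\le w+k$. See [Sa2, 2.19, 2.25-26].
\ms\nin
(S7)\, Pure Hodge modules and variations on manifolds are analytic mixed Hodge modules. A variation on $Z^\circ$ is admissible on $Z$ if and only if it extends, locally on $Z$, to a mixed Hodge module. See [Sa2, 3.27].
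\ms
Taking intermediate extensions in (S7), we see that admissibility may be checked after shrinking $Z^\circ$. Properties (S1-3) and (S5) also hold in the algebraic case, where a variation is a mixed Hodge module if and only if it is admissible on a compactification, see [Sa2, Section~4], [Sa3].
\bs\bs
\centerline{\bf 2. Specializability and vanishing cycles}
\bs\nin
We first show that the unipotent nearby cycles can be omitted from (W1-2). Recall that $\varphi_g=\varphi_{g,1}\oplus\psi_{g,\ne1}$.
\ms\nin
{\bf 2.1.~Proposition.} {\it An object $\M\in\MHW(X)$ is specializable along $g$ if and only if
\sk\nin
{\rm (V1)}\, $F_pV^\al W_k\Mt\to F_p\Gr_V^\al\Gr^W_k\Mt$ is surjective for all $p,k$ and $-1\le\al<0$,
\sk\nin
{\rm (V2)}\, $N$ has a relative monodromy filtration on $(\varphi_gK,\varphi_gW)$.}
\ms\nin
{\it Proof.} The conditions are clearly necessary.
\sk
{\it Step 1. {\rm (V1)} implies {\rm (W1)}.} We prove (1.2.1) by induction on $k$, on the stalks at a point of $\{t=0\}$. Put $P=\Gr^W_k\Mt$. Take all indices of $V$ in $\ep\Z$, where $1/\ep$ is a positive integer such that $\ep\Z$ contains the jumps. By (1.2.2-3) it suffices to treat $-1\le\al\le0$. For $\nu\le0$, consider the assertion
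$$\hbox{every $u\in F_pV^\al P$ lifts to $F_pV^{\al+\nu}W_k\Mt$}\qquad(p\in\Z,\ -1\le\al\le0).\leqno({\rm L}_\nu)$$

It holds for $\nu\ll0$. Indeed, for $p\gg0$ and $-1<\al\le0$, the goodness of $F$ on the $\Gr_V^\beta P$ and (1.2.2) give
$$F_{p+1}V^\al P=F_1\D_X\cdot F_pV^\al P+t\,F_{p+1}V^\al P.$$
The last term can be dropped by Nakayama's lemma, and the resulting equality then holds for $\al=-1$ as well. So it is enough to lift finitely many elements $u$. Each of them has a lift in $F_pW_k\Mt$, and this lies in some $V^\beta$.
\sk
Assume $({\rm L}_\nu)$ with $\nu<0$. We prove $({\rm L}_{\nu+\ep})$. If $\al<0$, then by (V1) we have $u=u_1+u_2$, where $u_1$ lifts to $F_pV^\al W_k\Mt$ and $u_2\in F_pV^{\al+\ep}P$. It remains to apply $({\rm L}_\nu)$ to $u_2$. If $\al=0$, lift $u$ to $m\in F_pV^\nu W_k\Mt$. By the case just treated, $\dd_tu$ lifts to some $m'\in F_{p+1}V^{\nu-1+\ep}W_k\Mt$, and
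$$\dd_tm-m'\in F_{p+1}V^{\nu-1}W_{k-1}\Mt.$$
By the induction on $k$, equality (1.2.3) passes from the graded pieces to $W_{k-1}\Mt$. As $\nu<0$, there is therefore $n\in F_pV^\nu W_{k-1}\Mt$ with $\dd_t(m-n)\in V^{\nu-1+\ep}$. Since $\dd_t$ is injective on $\Gr_V^\nu$ for $\nu\ne0$, the lift $m-n$ of $u$ lies in $F_pV^{\nu+\ep}$. Repeating this, we reach $({\rm L}_0)$.
\sk
{\it Step 2. {\rm (V2)} implies {\rm (W2)}.} The relative monodromy filtration is unique, so it is compatible with the decomposition of $\varphi_gK$ by eigenvalues. Only $\Psi:=\psi_{g,1}K$ remains to be treated. Put $\Phi=\varphi_{g,1}K$. Forget Tate twists, and let $c:\Psi\to\Phi$, $v:\Phi\to\Psi$ be can and Var, so that $vc=N$ and $cv=N$. Let $L$ be the filtrations induced by $W$, without shift, and $\Psi_k,\Phi_k$ their graded pieces. We argue with elements, as one may in an abelian category.
\sk
Purity gives $\Phi_k={\rm Im}\,c\oplus\Ker v$ [Sa1, 5.1.4]. So $(\Psi_k,\Phi_k)$ is the sum of $(\Psi_k,{\rm Im}\,N)$ and $(0,\Ker v)$. For the monodromy filtrations $R$ centered at $k$, it follows that
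$$\gathered vR_{i+1}\Phi_k\subset R_i\Psi_k,\ \hbox{with equality if }i<k,\\ c^{-1}R_{i-1}\Phi_k=R_i\Psi_k\ \hbox{ if }i\ge k,\\ \Ker v\subset R_k\Phi_k,\qquad\Ker v\cap R_{k-1}\Phi_k=0.\endgathered\leqno(2.1.1)$$
Let $R$ also denote the relative monodromy filtration of $\Phi$. In analogy with the filtration $N_*W$ of [SZ], [Ka] (cf.\ [Sa2, 1.9]), define
$$R_i\Psi:=v(R_{i+1}\Phi)+\bigl(c^{-1}(R_{i-1}\Phi)\cap L_i\Psi\bigr).$$
Then $cR_i\Psi\subset R_{i-1}\Phi$, whence $NR_i\Psi\subset R_{i-2}\Psi$. We have to show that $R_i\Psi\cap L_k\Psi$ has image $R_i\Psi_k$ in $\Psi_k$.
\sk
Let $i<k$. The second summand lies in $L_{k-1}\Psi$, and can be ignored. Suppose that $y\in R_{i+1}\Phi\cap L_l\Phi$ with $l>k$, and $vy\in L_k\Psi$. The class of $y$ in $\Phi_l$ lies in $\Ker v\cap R_{l-1}\Phi_l=0$. So $y\in L_k\Phi$ by descending induction on $l$, and the image is $vR_{i+1}\Phi_k=R_i\Psi_k$.
\sk
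Let $i\ge k$. The image is contained in $c^{-1}R_{i-1}\Phi_k=R_i\Psi_k$. Conversely, if $x\in L_k\Psi$ represents an element of $R_i\Psi_k$, then $cx\in R_{i-1}\Phi+L_{k-1}\Phi$. By (2.1.1) and induction on $l$ we have $L_l\Phi\subset cL_l\Psi+R_l\Phi$ for all $l$. So we can modify $x$ by an element of $L_{k-1}\Psi$ to get $cx\in R_{i-1}\Phi$, and then $x\in R_i\Psi$. \qed
\ms\nin
{\bf 2.2.~Test functions.} By [KS, 8.6.3] we have
$$\supp\varphi_gK\subset\{x\mid dg(x)\in\Ch(M)\}.\leqno(2.2.1)$$
Let $Z$ be an irreducible subvariety, and $\Lambda'$ the union of the components of $\Ch(M)$ other than $\Lambda_Z$. The conic analytic set $\Lambda_Z\cap\Lambda'$ has dimension $<\dim X$. By semicontinuity of the fiber dimension, there is a dense Zariski-open set of smooth points $z\in Z$ whose conormal space is not contained in $\Lambda'$. At such a point we can choose $g\in\I_Z$ with $dg(z)\notin\Lambda'$. Then $\varphi_gK$ is supported in $Z$ near $z$, and is zero if $Z$ is not characteristic. By constructibility, $g$ is a test function at the nearby points of $Z$ outside a nowhere dense analytic subset.
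\sk
Where $g$ is a test function, the subquotients $\varphi_gW_kK$ and $\varphi_g\Gr^W_kK$ are local systems on $Z$ too, and $\mu_g$ is exact on them by Kashiwara's equivalence, if we forget $F$. Condition (M1) is the surjectivity of finitely many morphisms of coherent sheaves, and (M2) is locally constant on $Z$. Hence
$$\hbox{the set of points where (M1-2) fail is closed and analytic.}\leqno(2.2.2)$$
\ms\nin
{\bf 2.3.~Corollary.} {\it If {\rm (M1-2)} hold for a test function $g$ at $z\in Z$, then, near $z$, the object $\M$ is specializable along $g$, and $\varphi_{g,1}\M$ is a variation on $Z$.}
\ms\nin
{\it Proof.} The conditions hold near $z$ by (2.2.2). Take local coordinates with $Z=\{x_1=\dots=x_s=0\}$. Since $\varphi_g\Gr^W_k\M$ is a mixed Hodge module supported in $Z$, its filtered $\D$-module is a direct image from $Z$. So each element of $F_p\Gr_V^\al\Gr^W_k\Mt$, for $-1\le\al<0$, has the form
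$$\textstyle\sum_\beta\dd_x^\beta u_\beta\quad\hbox{with}\quad u_\beta\in F_{p-|\beta|}\,\mu_g(\Gr^W_k\M).$$
Lifting the $u_\beta$ by (M1), we get (V1). As (M2) gives (V2), Proposition~(2.1) applies.
\sk
By (1.2.1), the functor $F_p\Gr_V^{-1}$ is now exact on the sequences $0\to W_{k-1}\to W_k\to\Gr^W_k\to0$. By induction on $k$, the sheaf $F_p\Gr_V^{-1}W_k\Mt$ is thus spanned by elements $\dd_x^\beta u$ with $u\in F_{p-|\beta|}$ and $\I_Zu=0$. Therefore $\I_ZF_p\subset F_{p-1}$ on $\varphi_{g,1}\M$. \qed
\bs\bs
\centerline{\bf 3. Admissibility in codimension one}
\bs\nin
For the complement of a normal crossing divisor in a manifold, the next result is Kashiwara's [Ka, Th.~4.5.2], see also [BE, Th.~3.4]. We need it for an arbitrary boundary. The duality argument in Step~2 is of the kind used by Kebekus and Schnell [KeS] to extend differential forms.
\ms\nin
{\bf 3.1.~Proposition.} {\it Let $Z$ be an analytic space of pure dimension $d$, and $\Sigma$ a closed analytic subset of dimension $\le d-2$. If a variation $H$ on a smooth dense Zariski-open subset $Z^\circ$ is admissible on $Z\setminus\Sigma$, it is admissible on $Z$.}
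\ms\nin
{\it Proof.} The question is local, and disks lift to the normalization. So we may assume that $Z$ is normal and closed in an $n$-dimensional manifold $X$, and that $D:=Z\setminus Z^\circ$ is the zero set of a function. Modifying $\Sigma$, we may assume that $\Sigma\subset D$, and that $Z$, $D$ are smooth outside $\Sigma$. Let $j:Z^\circ\to Z$ be the inclusion.
\sk
We use induction on the number of weights. Let $k$ be the highest weight, and $H'=\Gr^W_kH$. The inverse image of $A\cdot{\rm id}$ under $H\otimes H'^\vee\to H'\otimes H'^\vee$ is an extension
$$0\to G\to E\to A(0)\to0,\qquad G=W_{k-1}H\otimes H'^\vee.\leqno(3.1.1)$$
Here $G$ has weights $\le-1$ and is admissible on $Z$ by induction, and $E$ is admissible on $Z\setminus\Sigma$. Since $H$ is a quotient of $E\otimes H'$, it suffices to treat $E$. Take $\gamma:\Delta\to Z$ with $\gamma(\Delta^*)\subset Z^\circ$, such that $\gamma^*E$ has unipotent monodromy.
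\sk
{\it Step 1. Condition} (A2). Consider the mixed Hodge modules
$$\J=j_*G[d],\qquad\J_0=W_{d-1}\J,\qquad\Qc=\J/\J_0,$$
and the class $e\in H^1(Z^\circ,G)=H^{1-d}(Z,\J)$ of (3.1.1). As $\Qc$ is perverse and supported in $D$, its cohomology sheaves vanish in degrees $<1-d$. So the image $\bar e$ of $e$ in $H^{1-d}(Z,\Qc)$ is a section of a sheaf.
\sk
Locally outside $\Sigma$, take the inverse image of $A_Z[d]\subset j_*A[d]$ in the mixed Hodge module $j_*E[d]$, and divide it by $\J_0$. This is an extension of $A_Z[d]$ by $\Qc$, with class $\bar e$. It has weights $\ge d$. Its subobject $W_d$ is therefore semisimple, and it surjects onto $A_Z[d]$. So the extension splits, and $\bar e$ vanishes outside $\Sigma$. By perversity, $H^i_\Sigma(Z,\Qc)=0$ for $i<-\dim\Sigma$, in particular for $i=1-d$. Thus $\bar e=0$, and $e$ comes from $H^{1-d}(Z,\J_0)$.
\sk
The positive perverse truncation of $\gamma^*\J_0[1-d]$ is supported at $0$, so it has no cohomology in degree $0$. Hence $\gamma^*e$ is the restriction to $\Delta^*$ of a class in $H^0(\Delta,\Nc)$, where $\Nc=\Hc^{1-d}\gamma^*\J_0$. By (S6), $\Nc$ has weights $\le0$ and extends $\gamma^*G[1]$. Let $i_0,j_0$ be the inclusions of $0,\Delta^*$ in $\Delta$. The morphism $\Nc\to j_{0*}\gamma^*G[1]$ induces a morphism of mixed Hodge structures
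$$\Hc^0i_0^*\Nc\to H^1(\Delta^*,\gamma^*G)=(G_{\lim}/NG_{\lim})(-1),$$
where the limit $G_{\lim}$ has the relative monodromy filtration $R$ as its weight filtration. The source has weights $\le0$, so $\gamma^*e$ lies in the image of $R_{-2}G_{\lim}$. This means that $1$ has a lift $e_0\in E_{\lim}$ with $Ne_0\in R_{-2}G_{\lim}$. Adding $Ae_0$ to $R_iG_{\lim}$ for $i\ge0$, we get the relative monodromy filtration of $E_{\lim}$.
\sk
{\it Step 2. Condition} (A1). Let $\pi:Y\to Z$ be a projective resolution, isomorphic outside $\Sigma$, such that $\pi^{-1}D$ has normal crossings. Let $\G\subset\E$ be the Deligne extensions of $G\subset E$ to $Y$ whose residues have eigenvalues in $[0,1)$. As $G$ is admissible, $F$ extends to $\G$ with $\Gr_F\Gr^W\G$ locally free (apply [Ka, 1.11.3] on local Kummer coverings, and take invariants). Writing $\Omega^\bullet$ for the complex of logarithmic forms on $Y$, put
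$$C:=(\Omega^\bullet\otimes\E)/F^0(\Omega^\bullet\otimes\G).$$
Its terms are locally free. On $Z^\circ$, the local sections of $F^0\E$ lifting $1$ define a section $s$ of $C^0=\E/F^0\G$. It is a cocycle by transversality. It extends over $Y\setminus\pi^{-1}\Sigma$, because $E$ is admissible there. We claim that
$$H^1_{\pi^{-1}\Sigma}(Y,C)=0.\leqno(3.1.2)$$

The complex $C$ has a finite filtration whose quotients are $\Omega^\bullet$ and complexes $C'=\Gr_F^p(\Omega^\bullet\otimes\Gr^W_l\G)$. The first is the derived direct image of $\C_{Z^\circ}$, and has no cohomology with supports in a closed subset of the boundary. For the others, put $\J'=j_*\Gr^W_lG[d]$. The logarithmic complex of a pure variation is filtered quasi-isomorphic to the de Rham complex of its open direct image [Sa2, 3.11]. The functor $\Gr^F\DR$ commutes with projective direct images and with duality [Sa1, 2.3.7, 2.4.3], and both preserve strictness [Sa2, 2.6, 2.14]. Therefore
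$$\R\pi_*C'[d]=\Gr^F_{-p}\DR_X\J'=\R\Hc om_{\OO_X}\bigl(\Gr^F_p\DR_X{\mathbf D}\J',\,\omega_X[n]\bigr).$$
The first argument lies in degrees $\le0$. The local cohomology sheaves of $\omega_X[n]$ along $\Sigma$ vanish in degrees $<-\dim\Sigma$. So $H^i_\Sigma(X,\R\pi_*C'[d])=0$ for $i<-\dim\Sigma$. Taking $i=1-d$ gives (3.1.2).
\sk
Thus $s$ extends over $Y$. Locally on $Y$, we get a section of $\E$ which lifts $1$ and lies in $F^0$ on $Z^\circ$. Lift $\gamma$ to $Y$. The residue of $\gamma^*\E$ has nonnegative eigenvalues, so $\gamma^*\E$ is contained in the canonical extension of $\gamma^*E$. This gives (A1) for the weight $0$. For the lower weights it holds since $G$ is admissible. \qed
\ms\nin
{\bf 3.2.~Lemma.} {\it Let $t$ be a coordinate on a polydisk $S$. If $\M\in\MHW(S)$ is specializable along $t$ and is a variation $H$ on $\{t\ne0\}$, then $H$ is admissible on $S$.}
\ms\nin
{\it Proof.} This is well known, cf.\ [Sa3, 3.2(iv)]. As $t$ is a coordinate, we may use $V$ on $M$ itself. For $\al>-1$, $V^\al M$ is the Deligne extension with eigenvalues in $[\al,\al+1)$. Take a covering $t=s^m$ which makes the monodromy unipotent. The direct image of the canonical extension from this covering is $\bigoplus_{0\le i<m}s^i\,V^{-i/m}M$, compatibly with $W$ and with the intersection with $j_*F$. By (1.2.1-2), the maps $F^pW_k\to F^p\Gr^W_k$ are surjective on it. So its $\Gr_F\Gr^W$ is locally free by the nilpotent orbit theorem, and (A1) holds on every disk. Finally (W2) gives (A2), since passing to a disk replaces $N$ by a multiple. \qed
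\ms\nin
{\bf 3.3.~Proposition.} {\it Let $\M\in\MHW(X)$ be specializable along $g$, with $B(\M)\subset g^{-1}(0)$. Let $Z$ be the closure of $\supp\M\setminus g^{-1}(0)$, let $x\in Z\cap g^{-1}(0)$, and $d=\dim_xZ$. After shrinking $X$ around $x$, there is a function $f$ with $\dim Z\cap f^{-1}(0)<d$, such that the restriction of $\M$ to $\{fg\ne0\}$ extends to a mixed Hodge module on $X$.}
\ms\nin
{\it Proof.} We use a finite direct image, as is suggested for curves in [Sa3, 4.11(iv)]. Replacing $\M$ by the image of $j_!j^{-1}\M\to j_*j^{-1}\M$, we may assume $\supp\M=Z$, by (S2-3). Since $\dim_xZ\cap g^{-1}(0)=d-1$, we can shrink $X$ and find a map
$$\pi=(g,y_2,\dots,y_d):X\to S$$
to a polydisk, which is finite on $Z$. Let $t$ be the first coordinate of $S$. Shrinking again, choose a function $h$ on $S$, not divisible by $t$, such that $Z$ is an unramified covering over $\{th\ne0\}$ and $K$ is locally constant on this covering. There $\M$ is a mixed Hodge module, hence a variation $H$. Put $f=h\circ\pi$.
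\sk
By (S4), $\pi_*\M$ is specializable along $t$, and is a mixed Hodge module on $\{t\ne0\}$. So the variation $\pi_*H$ is admissible on $\{t\ne0\}$ by (S7), and on $\{h\ne0\}$ by Lemma~(3.2). By Proposition~(3.1) it is admissible on $S$. Hence $H$, a direct factor of $\pi^*\pi_*H$, is admissible on the union of the $d$-dimensional components of $Z$. Now apply (S7). \qed
\bs\bs
\centerline{\bf 4. Proof of the main theorems}
\bs\nin
For $\M,\M'\in\MHW(X)$, write $\M\sim\M'$ if each is a subquotient of the direct sum of the other and a mixed Hodge module. This is an equivalence relation, compatible with restriction to open subsets. By (S2) and (S5), equivalent objects are specializable along the same functions, and are mixed Hodge modules on the same open sets. The relation is preserved by $\psi_g$ and $\varphi_{g,1}$ when these are defined.
\ms\nin
{\bf 4.1.~Lemma.} {\it Let $X$ be analytic or algebraic. Assume that $\M$ is specializable along $g$, that its restriction to $\{g\ne0\}$ is specializable along $f$, and that its restriction to $U=\{fg\ne0\}$ extends to some $\Nc\in\MHM(X)$. Then $\M\sim\M_1$ for some $\M_1$ with $\supp\M_1\subset\supp\M\setminus U$.}
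\ms\nin
{\it Proof.} This is Beilinson's construction [Be]. Applying (S5) to $\Nc$ and $fg$, we get mixed Hodge modules $\J_!\hookrightarrow\Xi\twoheadrightarrow\J_*$. Apply (S3) first to $f$ on $\{g\ne0\}$, and then to $g$. We find that the identity on $U$ extends to $\J_!\to\M\to\J_*$. The two morphisms $\J_!\to\J_*$ agree, since they do so on $U$. Put
$$\M_2=\Xi\times_{\J_*}\M\ \subset\ \Xi\oplus\M,\qquad\M_1=\M_2/\J_!.$$
Then $\M_1$ is a subquotient of $\Xi\oplus\M$ with the required support. Conversely, $\M_2\to\M$ is surjective because $\Xi\to\J_*$ is, and $\M_2\to\Xi\oplus\M_1$ is injective because $\J_!\to\Xi$ is. \qed
\ms\nin
{\bf 4.2.~Proof of Theorem 2(i).} We show that, locally on $X$,
$$\M\sim\varphi_{g,1}\M,\qquad\psi_g\M\sim0.\leqno(4.2.1)$$
This is clear outside $g^{-1}(0)$. Near $x\in g^{-1}(0)$, Proposition~(3.3) and Lemma~(4.1) replace $\M$ by an equivalent object for which $\supp\M\setminus g^{-1}(0)$ has smaller dimension. The hypotheses are invariant under $\sim$, so this can be repeated. We end with $\M\sim\M'$, where $\M'$ is supported in $g^{-1}(0)$ and is specializable along $g$. Then $\varphi_{g,1}\M\sim\varphi_{g,1}\M'=\M'\sim\M$, and $\psi_g\M\sim\psi_g\M'=0$. \qed
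\ms\nin
{\bf 4.3.~Lemma.} {\it Assume that $B(\M)$ is contained in a closed submanifold $Z$, and let $z\in Z$.
\sk\nin
{\rm (i)} If $g$ is a test function for $Z$ at $z$, then $z\notin B(\M)$ if and only if {\rm (M1-2)} hold at $z$.
\sk\nin
{\rm (ii)} If $\I_Z$ is generated near $z$ by functions $g_1,\dots,g_s$ along which $\M$ is specializable, then $B(\M)$ contains no neighborhood of $z$ in $Z$.}
\ms\nin
{\it Proof.} (i) If (M1-2) hold, then by Corollary~(2.3) and (4.2.1), $\M$ is equivalent near $z$ to a variation on $Z$. This is a mixed Hodge module by (S7). Conversely, let $\M$ be a mixed Hodge module near $z$. Then (M2) follows from (W2). Moreover $\varphi_gW_k\M\to\varphi_g\Gr^W_k\M$ is a surjection of variations on $Z$, and (M1) follows from strictness.
\sk
(ii) Put $\M_0=\M$ and $\M_a=\varphi_{g_a,1}\M_{a-1}$. By (4.2.1) and induction on $a$, these are defined and equivalent to $\M$ near $z$. So $\M_s$ is specializable along all the $g_a$. It is supported in $Z$, and hence satisfies $\I_ZF_p\subset F_{p-1}$ by (S2). It is therefore a variation on the dense open subset of $Z$ where its perverse sheaf is locally constant. \qed
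\ms\nin
{\bf 4.4.~Proof of Theorem 2(ii).} The assertion is local. Let $\overline B$ be the smallest closed analytic set containing $B=B(\M)$, and $Z$ an irreducible component of $\overline B$. Let $Z^\circ\subset Z$ be a dense Zariski-open set as in (2.2). Remove from it the other components of $\overline B$, and the characteristic subvarieties properly contained in $Z$. It is connected, and meets $B$ by the minimality of $\overline B$.
\sk
Suppose $Z$ is not characteristic. Then every $z\in Z^\circ$ has a test function with $\varphi_gK=0$, and $z\notin B$ by Lemma~(4.3)(i). This is a contradiction. So every component of $\overline B$ is characteristic.
\sk
It remains to show $Z\subset B$. Let $z\in Z^\circ$. Take a neighborhood $U$ such that $U\cap\overline B=U\cap Z^\circ$ is connected, and $g$ on $U$ as in (2.2). It is a test function outside a nowhere dense analytic set $Z'\subset U\cap Z$. The preceding paragraph applies to the restriction of $\M$ to any open $U'\subset U$. By the choice of $Z^\circ$, it gives:
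\ms\nin
$(*)$\, If $B\cap U'$ lies in a nowhere dense closed analytic subset of $Z\cap U'$, it is empty.
\ms\nin
By Lemma~(4.3)(i) and (2.2.2), $B$ meets the connected manifold $(U\cap Z)\setminus Z'$ in an analytic subset. If this is the whole manifold, then $U\cap Z\subset B$, since $B$ is closed. Otherwise $(*)$ for $U'=U\setminus Z'$ gives $B\cap U\subset Z'$, and $(*)$ for $U'=U$ gives $B\cap U=\emptyset$. So $B\cap Z^\circ$ is open and closed in $Z^\circ$. It is nonempty, whence $Z\subset B$. \qed
\ms\nin
{\bf 4.5.~Proof of Theorem 1 in the analytic case.} Clearly (a) implies (b), and (b) implies (c). The last assertion is contained in Lemma~(4.3)(i). With (2.2), it shows that (a) implies (d).
\sk
Assume (c) or (d), and suppose $B(\M)\ne\emptyset$. By Theorem~2(ii), $B(\M)$ is analytic, and any irreducible component $Z$ of it is characteristic. The hypothesis for $Z$ holds on a nonempty open subset of $Z$; for (d) this is (2.2.2). In this subset, choose a point near which $B(\M)$ is smooth and equal to $Z$. There we get a contradiction with Lemma~(4.3). So $B(\M)=\emptyset$, which is (a). \qed
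\ms\nin
{\bf 4.6.~Proof of Theorem 3, and of Theorem 1 in the algebraic case.} Conditions (W1-2) for an algebraic function are the same for $\M$ and for $\M^{\rm an}$. If $\M\in\MHM(X)$, then (M1-2) hold by (4.5), and (M3) holds since $\varphi_{g,1}\M$ is an algebraic mixed Hodge module.
\sk
Conversely, by (4.5), conditions (M1-2) imply that $\M^{\rm an}$ is a mixed Hodge module. So all iterated vanishing cycles are defined for $\M$ and for any equivalent object; in particular, (M3) makes sense. Let $U\subset X$ be an affine open subset. Among the objects $\M_1\sim\M|_U$ in the {\it algebraic} category, choose one with minimal support. It suffices to show that $\M_1=0$. Otherwise, let $Z$ be the closure in $X$ of a component of its support. Near the generic point of $Z$, the object $\M_1$ is a variation $H$ on $Z$. We show that $H$ is admissible on a compactification $\overline Z$. Then $\M_1$ is an algebraic mixed Hodge module on a principal open subset of $U$ meeting $Z$. This restriction extends to $U$ by the open direct image, and Lemma~(4.1) contradicts the minimality.
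\sk
Write $\M_1$ as a subquotient of $\M|_U\oplus\Nc$ with $\Nc\in\MHM(U)$. Near the generic point of $Z$, let $\Theta$ be a composition of functors $\varphi_{g,1}$ with $g\in\I_Z$, such that $\Theta\M$ is a variation on $Z$. Let $\Theta'$ be the composition of these functors for a set of generators of $\I_Z$. Both fix the variations on $Z$. Applying $\Theta'\Theta$, we find that generically
$$\hbox{$H$ is a subquotient of $\Theta\M\oplus\Theta'\Theta\Nc$.}$$
The second summand is an algebraic mixed Hodge module on an open subset of $Z$, so it is generically a variation admissible on $\overline Z$. Thus $H$ is admissible near any point of $\overline Z$ near which $\Theta\M$ is.
\sk
If $Z$ is not characteristic for $\M$, we can choose $\Theta$ with $\Theta\M=0$ by (2.2), and we are done. Let $Z$ be characteristic. For $x\in Z$, define $\Theta$ by generators of $\I_Z$ on an affine neighborhood of $x$ in $X$. Then $(\Theta\M)^{\rm an}$ is a mixed Hodge module on $Z$ near $x$, so $H$ is admissible near $x$ by (S7). Next take $\Theta=\varphi_{g,1}$ for the chosen test function. By (M3), $H$ is admissible at infinity outside a subset of codimension $\ge2$. So it is admissible on $\overline Z$ by Proposition~(3.1). This proves Theorem~3.
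\sk
If $X$ is complete, (M3) is vacuous. So $\M$ is a mixed Hodge module if and only if $\M^{\rm an}$ is, and Theorem~1 follows from (4.5). \qed
\ms\nin
{\bf 4.7.~Proof of Theorem 4.} Let $(P,F)$ be the filtered $\D$-module of $\Pc$, and $Z=Z_i$. View $\Gr^FP$ as a coherent sheaf on $T^*X$. There is a homogeneous function $\sigma$ on $T^*X$ of degree $m\ge1$, not identically zero on $\Lambda_Z$, such that $\sigma\,\Gr^FP$ is supported in $\Lambda_Z$. Indeed, take a high power of a homogeneous function vanishing on the other components but not on $\Lambda_Z$, and multiply it by a suitable function of degree one. This is possible since $Z\ne X$. Let $Q$ be a differential operator with symbol $\sigma$.
\sk
If $Z_j\subsetneq Z$, then $dg_j\notin\Lambda_Z$ at a general point of $Z_j$. So $g_j$ is smooth there, and does not vanish identically on $Z$. Hence we may multiply $Q$ on the left by $g_j^{m+1}$ for all these $j$. Then $Q\,V^\al P\subset V^{\al+1}P$ for the $V$-filtration along $g_j$, near a general point of $Z_j$.
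\sk
Let $H$ be a polarizable Hodge structure of rank $2$ and weight $-1$, with $H_\C=\C e\oplus\C\bar e$ and $e$ of type $(m-1,-m)$. Define $\M$ to be $\M_0:=\Pc\oplus(\Pc\otimes H)$ with its Hodge filtration replaced by
$$F_pM:=\{u+(Qu)\otimes e\mid u\in F_pP\}+F_p(P\otimes H).$$
The $e$-component of $F_p(P\otimes H)$ is $F_{p+m-1}P$. The commutator of $Q$ with a function has order $\le m-1$, and that with a vector field has order $\le m$. So this is a good filtration, inducing the given filtrations on $P\otimes H$ and on the quotient $P$. Thus $\M\in\MHW(X)$.
\sk
Outside $Z$ we have $QF_pP\subset F_{p+m-1}P$, so $\M=\M_0$ there. Condition (M2) always holds, since $(K,W)$ is unchanged. Let $Z_j\subsetneq Z$, and let $u\in F_pV^\al P$ represent an element of $F_p\,\mu_{g_j}(\Pc)$. Then $u+(Qu)\otimes e$ lies in $F_pV^\al M$, and has the same class in $\Gr_V^\al M$ as $u$. This gives (M1) for $Z_j$.
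\sk
Suppose $\M$ is a mixed Hodge module near a general point of $Z$. If $Z\ne\supp\Pc$, take a function vanishing on $Z$ but not on $\supp\Pc$. By (S3), both $\M$ and $\M_0$ are the intermediate extension of their common restriction to the complement of its zero set. So the two Hodge filtrations coincide. Then $\sigma$ annihilates $\Gr^FP$ and vanishes on $\Lambda_Z$, a contradiction. If $Z=\supp\Pc$, then $fF_pM\subset F_{p-1}M$ for $f\in\I_Z$, that is, $[f,Q]F_pP\subset F_{p+m-2}P$. The symbol of order $m-1$ of $[f,Q]$ therefore vanishes on $\Lambda_Z$. Up to sign, it is the derivative of $\sigma$ in the fiber direction $df$. So $\sigma$ is constant on the conormal spaces of $Z$. As $m\ge1$, it vanishes on them, again a contradiction. Hence $B(\M^{\rm an})=Z$. \qed
\ms\nin
{\bf 4.8.~Remarks.} (i) The examples of (4.7) show that (M1) does not follow from (M2). Conversely, let $E$ be the variation of weight $1$ given by a family of elliptic curves on $\Delta^*$ with a nodal fiber over $0$. With $i,j$ the inclusions of $0,\Delta^*$, there is an exact sequence
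$$0\to j_{!*}E[1]\to j_*E[1]\to i_*A(-2)\to0.$$
Let $H$ be a polarizable Hodge structure of rank $2$ and type $(2,1)+(1,2)$. Any nonzero $A$-linear map $\lambda:H\to A(-2)$ preserves $F$, and is injective on $F^2H_\C$. Let $\M$ be the pull-back of the extension by $\lambda$, with $W_1=0$, $W_2=j_{!*}E[1]$, $W_3=\M$. Its filtered $\D$-module is the direct sum of that of $j_*E[1]$ and of $i_*\Ker\lambda_\C$, so (M1) holds. On $\varphi_tK$, the operator $N$ is nonzero, but vanishes on both graded pieces. A relative monodromy filtration would have to be $\varphi_tW$ itself, which $N$ does not lower by $2$. So (M2) fails. Since $E$ is pure, this also shows that the vanishing cycles cannot be replaced by the nearby cycles in Proposition~(2.1).
\ms
(ii) On the affine line, consider the extension of $A(0)$ by $A(1)$ with flat basis $e_0,e_1$ and with $F^0$ spanned by $e_0+te_1$. Here (M1-2) are vacuous, and (M3) fails.
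\ms
(iii) Pure Hodge modules with strict support correspond to generically defined polarizable variations of Hodge structure [Sa2, Th.~3.21]. With Theorems~1 and~3, this gives a description of mixed Hodge modules involving no induction on the dimension. The inductive theory is of course used in the proof.
\bs\bs
\centerline{\bf References}
\ms
{\small
\nin[Be] A.~Beilinson, How to glue perverse sheaves, Lect.\ Notes in Math.\ 1289, Springer, 1987, 42--51.
\sk\nin[BE] P.~Brosnan and F.~El Zein, Variation of mixed Hodge structures, arXiv:1302.5814.
\sk\nin[Ka] M.~Kashiwara, A study of variation of mixed Hodge structure, Publ.\ RIMS 22 (1986), 991--1024.
\sk\nin[KS] M.~Kashiwara and P.~Schapira, Sheaves on manifolds, Springer, 1990.
\sk\nin[KeS] S.~Kebekus and C.~Schnell, Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities, J.\ Amer.\ Math.\ Soc.\ 34 (2021), 315--368.
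\sk\nin[Mo] T.~Mochizuki, Mixed twistor $\D$-modules, Lect.\ Notes in Math.\ 2125, Springer, 2015.
\sk\nin[Sa1] M.~Saito, Modules de Hodge polarisables, Publ.\ RIMS 24 (1988), 849--995.
\sk\nin[Sa2] M.~Saito, Mixed Hodge modules, Publ.\ RIMS 26 (1990), 221--333.
\sk\nin[Sa3] M.~Saito, On the definition of mixed Hodge modules, arXiv:1307.2140.
\sk\nin[Sa4] M.~Saito, A young person's guide to mixed Hodge modules, arXiv:1605.00435.
\sk\nin[Sch] C.~Schnell, An overview of Morihiko Saito's theory of mixed Hodge modules, arXiv:1405.3096.
\sk\nin[SZ] J.~Steenbrink and S.~Zucker, Variation of mixed Hodge structure I, Invent.\ Math.\ 80 (1985), 489--542.
\par}
\end{document}
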